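\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mon}{\vec{H}}
\newcommand{\Mon}{\vec{\mathbf{H}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Aut}{Aut}

\title[Monotone Hurwitz numbers in higher genera]{A short proof of the structure theorem for monotone Hurwitz numbers in higher genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz numbers, join-cut equation, string and dilaton equations}
\subjclass{Primary 05A15; Secondary 14N10}

\begin{document}

\begin{abstract}
Monotone Hurwitz numbers enumerate transitive factorizations of a permutation into transpositions whose larger entries weakly increase. Goulden, Guay-Paquet and Novak showed that, after an implicit change of variables, their generating function is logarithmic in genus one and rational in each higher genus, with a constant given by a Bernoulli number. We give a short elementary proof of the whole theorem. The join-cut equation is rewritten as an explicit recursion for polynomials, and two specializations of this recursion describe the effect of adding a part of size $0$ or $-\frac12$. Summing over such parts with the binomial theorem produces the change of variables and the generating functions together.
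\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

%----------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------

\subsection{Classical Hurwitz numbers}

Let $\alpha$ be a partition of $d$ with $\ell(\alpha)$ parts. A factorization $\tau_1\cdots\tau_r$ of a permutation of cycle type $\alpha$ into transpositions is \emph{transitive} if its factors generate a transitive subgroup of $\mathbf{S}_d$. Such a factorization is the monodromy of a connected branched cover of the sphere, whose genus $g\geq0$ satisfies
\begin{equation}\label{eq:RH}
  r=2g-2+\ell(\alpha)+d.
\end{equation}
The single Hurwitz numbers count these factorizations for given $g$ and $\alpha$. By the ELSV formula~\cite{ELSV}, they depend polynomially on the parts of $\alpha$, up to an explicit factor. Goulden, Jackson and Vakil~\cite{GJV} used that formula to put the generating function for each genus $g\geq2$ in a rational form, analogous to the genus expansion of Itzykson and Zuber~\cite{IZ}.

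\subsection{Monotone Hurwitz numbers}

A factorization is \emph{monotone} if the larger entries of $\tau_1,\dots,\tau_r$ form a weakly increasing sequence. This condition comes from the expansion of the Harish-Chandra--Itzykson--Zuber integral~\cite{GGNhciz}. Let $\mon_g(\alpha)$ be the number of transitive monotone factorizations of genus $g$ whose product has cycle type $\alpha$, and put
\[
  \Mon_g=\sum_{d\geq1}\sum_{\alpha\vdash d}\mon_g(\alpha)\frac{p_\alpha}{d!},
  \qquad p_\alpha=\prod_i p_{\alpha_i}.
\]
Throughout, we write $w_k=\binom{2k}{k}$. We define symmetric functions $P_{g,n}$ of $n\geq1$ positive integers by
\[
  \mon_g(\alpha)=\frac{d!}{|\Aut\alpha|}\,P_{g,n}(\alpha_1,\dots,\alpha_n)\prod_{i=1}^n w_{\alpha_i},
  \qquad n=\ell(\alpha),
\]
so that
\begin{equation}\label{eq:HP}
  \Mon_g=\sum_{n\geq1}\frac1{n!}\sum_{a_1,\dots,a_n\geq1}P_{g,n}(a_1,\dots,a_n)\prod_{i=1}^n w_{a_i}p_{a_i}.
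\end{equation}

\subsection{Previous results}

Goulden, Guay-Paquet and Novak found a join-cut equation for these numbers and solved it in genus zero~\cite{GGN0}. Building on that solution, they determined the form of $\Mon_g$ for all $g\geq1$, and deduced by Lagrange inversion that $P_{g,n}$ is a polynomial when $2g-2+n>0$~\cite{GGN}.

Taking polynomiality as an input, Do, Dyer and Mathews~\cite{DDM} proved that the numbers obey the topological recursion of Eynard and Orantin~\cite{EO}, and derived string and dilaton equations from it. An ELSV-type formula followed~\cite{ALS,DK}. Kramer, Lewanski and Shadrin~\cite{KLS} gave an independent proof of polynomiality, in greater generality, using operators on the semi-infinite wedge space. See~\cite{BDKS} for a further extension.

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of~\cite{GGN}, which we now state. The empty partition is written $(0)$, the $B_m$ are the Bernoulli numbers, and $\eta_\alpha=\prod_i\eta_{\alpha_i}$.

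\begin{theorem}[{\cite[Theorem 1.4]{GGN}}]\label{thm:main}
Define $q_j,\gamma,\eta,\eta_j\in\QQ[[p_1,p_2,\dots]]$, for $j\geq1$, by $q_j=p_j(1-\gamma)^{-2j}$ and
\[
  \gamma=\sum_{k\geq1}w_kq_k,\qquad
  \eta=\sum_{k\geq1}(2k+1)w_kq_k,\qquad
  \eta_j=\sum_{k\geq1}(2k+1)k^jw_kq_k.
\]
\begin{enumerate}[(i)]
\item In genus one,
\[
  \Mon_1=\tfrac1{24}\log\frac1{1-\eta}-\tfrac18\log\frac1{1-\gamma}.
\]
\item For each $g\geq2$ there are rational numbers $c_{g,\alpha}$ such that
\[
  \Mon_g=-c_{g,(0)}+\sum_{d=0}^{3g-3}\sum_{\alpha\vdash d}
  \frac{c_{g,\alpha}\,\eta_\alpha}{(1-\eta)^{\ell(\alpha)+2g-2}}.
\]
\item In this formula, $c_{g,(0)}=-\dfrac{B_{2g}}{2g(2g-2)}$.
\end{enumerate}
\end{theorem}

We reverse the historical order, and first prove directly the following statement, whose parts were originally obtained as consequences of Theorem~\ref{thm:main}. For a list $S=(a_1,\dots,a_n)$, we write $|S|=a_1+\dots+a_n$.

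\begin{theorem}[\cite{GGN,DDM}]\label{thm:poly}
Let $n\geq1$ and $2g-2+n>0$. Then $P_{g,n}$ is a symmetric polynomial over $\QQ$ of degree at most $3g-3+n$, and the string and dilaton equations
\begin{align}
  P_{g,n+1}(S,-\half)&=2|S|\,P_{g,n}(S),\label{eq:string}\\
  P_{g,n+1}(S,0)-P_{g,n+1}(S,-\half)&=(2g-2+n)\,P_{g,n}(S)\label{eq:dilaton}
\end{align}
hold identically in $S=(a_1,\dots,a_n)$.
\end{theorem}

The passage from Theorem~\ref{thm:poly} to Theorem~\ref{thm:main} also identifies the constants $c_{g,\alpha}$: they are coefficients of the polynomials $P_{g,n}$ in an explicit basis.

\subsection{Comparison with earlier proofs}

The induction in~\cite{GGN} takes place in the implicit variables $q_j$. It requires the full genus zero solution, the transport of several operators to these variables, and the inversion of an operator at each step. It yields a derivative of $\Mon_g$, which must then be integrated, with further arguments to remove unwanted terms. None of these steps occurs here. Our induction is an explicit formula for one polynomial in terms of earlier ones, starting from $2Y$ and $Y^2$, and the $q_j$ enter only in a final binomial summation. One could instead reach Theorem~\ref{thm:poly} by combining~\cite{KLS} and~\cite{DDM}, but that route uses both the semi-infinite wedge formalism and topological recursion. Apart from~\eqref{eq:RH} and the formula for sums of powers, we quote only two classical facts about the symmetric group, stated in Section~\ref{sec:bernoulli}.

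Several ingredients are borrowed. The join-cut recurrence is from~\cite{GGN0}, and the one-cycle formula is in~\cite{MN}; we include proofs of both, the second by the hook computation that also appears in~\cite{CD}. The variable $Y$, the style of the degree count, and the idea of finding $c_{g,(0)}$ by evaluating the one-cycle formula at $0$ all appear in~\cite{GGN}. Absorbing the two unstable series into the linear terms, and proving a dilaton equation by induction, are standard for loop equations~\cite{EO}. The use of string and dilaton equations to eliminate two variables goes back to~\cite{IZ}, and \cite{GJV} is the model for deducing a rational form from polynomiality. The contributions of this paper are the recursion~\eqref{eq:rec}, in which all parts but one are polynomial variables that can be specialized directly, and the summation in Section~\ref{sec:gf}.

\subsection{Organization}

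Section~\ref{sec:bernoulli} treats a single cycle, where the Bernoulli numbers arise. Section~\ref{sec:joincut} contains the join-cut equation and two lemmas on binomial coefficients. Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly}, and Theorem~\ref{thm:main} in Section~\ref{sec:gf}. Section~\ref{sec:explicit}, which is not needed for either theorem, recovers the closed formula for $\mon_1(\alpha)$.

%----------------------------------------------------------------
\section{One cycle and the Bernoulli numbers}\label{sec:bernoulli}
%----------------------------------------------------------------

Let $J_j=\sum_{i<j}(i\;j)\in\QQ[\mathbf{S}_d]$ be the Jucys--Murphy elements. The number of monotone factorizations of $\sigma$ with $r$ factors, transitive or not, is the coefficient of $u^r\sigma$ in $\prod_{j=1}^d(1-uJ_j)^{-1}$. We use the following facts.
\begin{enumerate}[(A)]
\item The $J_j$ commute. A symmetric polynomial in $J_1,\dots,J_d$ is central, and acts in the irreducible representation indexed by $\lambda$ as its value at the contents of the cells of $\lambda$~\cite{Jucys}.
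\item On a $d$-cycle, the irreducible character $\chi^\lambda$ vanishes unless $\lambda$ is a hook $(d-j,1^j)$. In that case its value is $(-1)^j$, and its degree is $\binom{d-1}{j}$~\cite[Chapter 7]{Stanley}.
\end{enumerate}

\begin{proposition}\label{prop:one}
For $g\geq1$, the function $P_{g,1}(d)$ is rational in $d$, with value $-B_{2g}/(2g)$ at $d=0$. Moreover, $P_{1,1}(d)=(d-1)/12$.
\end{proposition}

\begin{proof}
Every factorization of a $d$-cycle is transitive, so a fixed $d$-cycle has $d\,w_dP_{g,1}(d)$ monotone factorizations of genus $g$. In a central element with eigenvalues $\omega_\lambda$, the coefficient of $\sigma$ is $\frac1{d!}\sum_\lambda\chi^\lambda(1)\chi^\lambda(\sigma)\omega_\lambda$. Put $R_m(v)=\prod_{i=0}^{m-1}(1-(v-i)u)^{-1}$. Since the hook $(d-j,1^j)$ has contents $-j,\dots,d-1-j$, facts (A) and (B) give
\[
  d\,w_d\sum_{g\geq0}P_{g,1}(d)\,u^{2g+d-1}
  =\frac1{d!}\sum_{j=0}^{d-1}(-1)^j\binom{d-1}{j}R_d(d-1-j).
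\]
The last sum is a $(d-1)$-fold backward difference. As $R_m(v)-R_m(v-1)=mu\,R_{m+1}(v)$, it equals $\frac{(2d-2)!}{(d-1)!}u^{d-1}R_{2d-1}(d-1)$. Hence
\[
  2d(2d-1)P_{g,1}(d)=[u^{2g}]\prod_{i=1}^{d-1}\frac1{1-i^2u^2}
  =[u^{2g}]\exp\Bigg(\sum_{m\geq1}\frac{u^{2m}}m\sum_{i=1}^{d-1}i^{2m}\Bigg).
\]
The power sum $\sum_{i=1}^{d-1}i^{2m}$ is a polynomial in $d$, congruent to $B_{2m}d$ modulo $d^2$. For $g\geq1$ the right-hand side is therefore a polynomial congruent to $B_{2g}d/g$, which gives the value at $0$. For $g=1$ it is $d(d-1)(2d-1)/6$.
\end{proof}

%----------------------------------------------------------------
\section{The join-cut equation and a change of variable}\label{sec:joincut}
%----------------------------------------------------------------

\subsection{The join-cut equation}

Monotone factorizations on disjoint sets can be interleaved monotonically in exactly one way. A monotone factorization of $\sigma$ thus amounts to a partition of the ground set into $\sigma$-invariant blocks, with a transitive monotone factorization of $\sigma$ on each block. By (A) and induction on $d$, the number of transitive ones of genus $g$ depends only on the cycle lengths $a_1,\dots,a_n$ of $\sigma$. Dividing $\mon_g$ by the size of the conjugacy class, we find that this number is
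\[
  M_g(a_1,\dots,a_n)=P_{g,n}(a_1,\dots,a_n)\prod_{i=1}^n a_iw_{a_i}.
\]
For a possibly empty list $S=(a_1,\dots,a_n)$ of positive integers, define
\[
  W_g(S)=\sum_{k\geq1}k\,w_k\,P_{g,n+1}(k,S)\,x^k.
\]
Let $S_j$ denote $S$ with its $j$th entry deleted. A sum over $I\sqcup J=S$ runs over the $2^n$ ways to distribute the entries of $S$ between two sublists. Terms of negative genus are zero.

\begin{proposition}[\cite{GGN0}]
For $g,n\geq0$, we have
\begin{multline}\label{eq:joincut}
  W_g(S)=\delta_{g,0}\delta_{n,0}\,x
  +\sum_{j=1}^n\Big[\frac{x^{-a_j}}{w_{a_j}}W_g(S_j)\Big]_+\\
  +\sum_{k\geq1}k\,w_kx^k\,W_{g-1}(k,S)
  +\sum_{\substack{g'+g''=g\\ I\sqcup J=S}}W_{g'}(I)W_{g''}(J),
\end{multline}
where $[\,\cdot\,]_+$ retains the strictly positive powers of $x$.
\end{proposition}

\begin{proof}
Take $\sigma\in\mathbf{S}_d$ with cycle lengths $(k,S)$, with the point $d$ in the cycle of length $k$. If $d>1$, a transitive monotone factorization of $\sigma$ must end with a factor $(v\;d)$. Delete it. If $v$ is one of the $a_j$ points of the $j$th other cycle, then two cycles merge and the factorization stays transitive. Otherwise the $k$-cycle splits into cycles of lengths $i$ and $k-i$, with one choice of $v$ for each $0<i<k$, and the remaining factors have one or two orbits. Reading off the genera from~\eqref{eq:RH}, we get
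\begin{multline*}
  M_g(k,S)=\sum_{j=1}^n a_jM_g(k+a_j,S_j)\\
  +\sum_{i=1}^{k-1}\Bigg(M_{g-1}(i,k-i,S)
  +\sum_{\substack{g'+g''=g\\ I\sqcup J=S}}M_{g'}(i,I)M_{g''}(k-i,J)\Bigg).
\end{multline*}
Multiply by $x^k/\prod_j a_jw_{a_j}$ and sum over $k$. The empty factorization in $\mathbf{S}_1$ supplies the term $x$.
\end{proof}

\subsection{A change of variable}

Put
\[
  z=\sqrt{1-4x},\qquad Y=\frac{x}{1-4x},\qquad\text{so that}\qquad
  z^{-2}=1+4Y,\qquad x^{-1}=4+Y^{-1}.
\]
Then $x\QQ[[x]]=Y\QQ[[Y]]$ and $\QQ[x^{-1}]=\QQ[Y^{-1}]$. Consequently the positive part $[\,\cdot\,]_+$ of a Laurent series, and its complementary part $[\,\cdot\,]_{\leq0}$, are the same whether taken in $x$ or in $Y$. Define
\[
  b_i(k)=\frac1{w_i}\binom ki,\qquad K_a=\sum_{i\geq0}b_i(a)Y^{-i},
\]
and let $f\mapsto\widehat f$ be the linear map $\QQ[Y]\to\QQ[k]$ that sends $Y^i$ to $b_i(k)$. This map is a degree-preserving bijection. Since $b_i(0)=\delta_{i,0}$ and $b_i(-\half)=(-\tfrac14)^i$, we have
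\begin{equation}\label{eq:values}
  \widehat f(0)=f(0),\qquad \widehat f(-\half)=f(-\tfrac14),\qquad
  K_0=1,\qquad (1+4Y)K_{-1/2}=4Y.
\end{equation}

\subsection{Two computational lemmas}

\begin{lemma}\label{lem:binom}
For $f\in\QQ[Y]$ and every positive integer $a$,
\[
  \frac{f(Y)}z=\sum_{k\geq0}w_k\,\widehat f(k)\,x^k
  \qquad\text{and}\qquad
  [x^{-a}z]_{\leq0}=w_aK_a.
\]
\end{lemma}

\begin{proof}
Applying $\frac{x^i}{i!}\frac{d^i}{dx^i}$ to $z^{-1}=\sum_kw_kx^k$ gives $w_iY^i/z=\sum_k\binom kiw_kx^k$, which is the first identity for $f=Y^i$. For the second, write $x^{-a}z=Y^{-a}(1+4Y)^{a-1/2}$. For $0\leq i\leq a$, the coefficient of $Y^{-i}$ is $4^{a-i}\binom{a-1/2}{a-i}$. This equals $w_ab_i(a)$, because
\[
  w_m=4^m\binom{m-\frac12}{m}\qquad\text{and}\qquad
  \binom{a-\frac12}{a-i}\binom{i-\frac12}{i}=\binom{a-\frac12}{a}\binom ai.\qedhere
\]
\end{proof}

For $h\in\QQ[k]$, $f\in Y\QQ[Y]$ and an indeterminate $a$, set
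\[
  Uh=z\sum_{k\geq1}k\,w_k\,h(k)\,x^k,\qquad
  T_af=\big[(1+4Y)K_af\big]_+ .
\]
In the second formula we keep the finitely many positive powers of $Y$ in a Laurent series in $Y^{-1}$. The maps $U$, $T_a$ and $f\mapsto\widehat f$ are extended linearly over any other variables present. In particular, $U$ treats $Y$ as a scalar.

\begin{lemma}\label{lem:ops}
Both $Uh$ and $T_af$ are polynomials divisible by $Y$, and each of $U$ and $T_a$ raises total degree by at most one. Moreover,
\begin{equation}\label{eq:T}
  (T_af)\big|_{Y=-1/4}=-\widehat f(a),\qquad\qquad T_0f-T_{-1/2}f=f.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:binom}, $Uh$ is the polynomial in $Y$ whose transform is $k\,h(k)$, and it has no constant term. The degree bound for $T_a$ holds because $b_i(a)Y^{-i}$ has total degree at most $0$ in $a$ and $Y$. The coefficient of $Y^0$ in $K_af$ is $\widehat f(a)$, so
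\[
  T_af=(1+4Y)[K_af]_++4Y\widehat f(a),
\]
which gives the first identity in~\eqref{eq:T}. The second follows from $(1+4Y)(K_0-K_{-1/2})=1$, a consequence of~\eqref{eq:values}.
\end{proof}

%----------------------------------------------------------------
\section{A polynomial recursion and its two specializations}\label{sec:poly}
%----------------------------------------------------------------

\subsection{Solving the join-cut equation}

Put $F_g(S)=z\,W_g(S)$. If $S$ has $n$ entries, we say that $W_g(S)$ and $F_g(S)$ have \emph{level} $2g-1+n$, and call them \emph{stable} if the level is positive. The only unstable series are $W_0(\varnothing)$ and $W_0(a)$. If the left-hand side of~\eqref{eq:joincut} has level $\nu\geq0$, then in each term on the right the levels of the factors add up to $\nu-1$.

\begin{proposition}\label{prop:rec}
Each stable $F_g(S)$ is a polynomial in $Y,a_1,\dots,a_n$ over $\QQ$, divisible by $Y$, of total degree at most $3g-1+n$. At level one, $F_0(a,b)=2Y$ and $F_1(\varnothing)=Y^2$. At every higher level,
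\begin{equation}\label{eq:rec}
  F_g(S)=\sum_{j=1}^nT_{a_j}F_g(S_j)
  +(1+4Y)\Bigg(UF_{g-1}(k,S)
  +\sum_{\substack{g'+g''=g\\ I\sqcup J=S}}^{\mathrm{stable}}F_{g'}(I)F_{g''}(J)\Bigg),
\end{equation}
where the last sum is restricted to products of two stable factors.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:joincut} gives $W_0(\varnothing)=x+W_0(\varnothing)^2$, so $1-2W_0(\varnothing)=z$. In every other case of~\eqref{eq:joincut}, we move the two products $W_0(\varnothing)W_g(S)$ to the left-hand side, which becomes $F_g(S)$. For $g=0$ and $S=(a)$ this gives $zW_0(a)=-[x^{-a}z]_+/(2w_a)$, and so, by Lemma~\ref{lem:binom},
\begin{equation}\label{eq:kernel}
  \frac{x^{-a}}{w_a}+2W_0(a)=\frac{[x^{-a}z]_{\leq0}}{w_az}=\frac{K_a}z.
\end{equation}
For $g=0$ and $S=(a,b)$, equations~\eqref{eq:joincut} and~\eqref{eq:kernel} give
\begin{align*}
  F_0(a,b)&=\Big[\frac{x^{-a}}{w_a}W_0(b)+\frac{x^{-b}}{w_b}W_0(a)+2W_0(a)W_0(b)\Big]_+\\
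  &=\half\big[(1+4Y)K_aK_b\big]_+=2Y.
\end{align*}
By Proposition~\ref{prop:one} we have $kP_{1,1}(k)=b_2(k)$, so $F_1(\varnothing)=Y^2$ by Lemma~\ref{lem:binom}.

Now let the level be at least two, and assume the result at lower levels. No product in~\eqref{eq:joincut} has two unstable factors. Add the two products $W_0(a_j)W_g(S_j)$ to the $j$th term of the first sum. By~\eqref{eq:kernel}, the result is
\[
  \big[z^{-1}K_{a_j}W_g(S_j)\big]_+=\big[z^{-2}K_{a_j}F_g(S_j)\big]_+=T_{a_j}F_g(S_j).
\]
Substituting $W=F/z$ and $z^{-2}=1+4Y$ in the other terms gives~\eqref{eq:rec}. By Lemma~\ref{lem:ops}, the three kinds of term in~\eqref{eq:rec} are polynomials divisible by $Y$, of degrees at most
\[
  (3g-2+n)+1,\qquad (3g-3+n)+2,\qquad (3g-2+n)+1.
\]
This completes the induction.
\end{proof}

\subsection{Polynomiality and the string and dilaton equations}

Equation~\eqref{eq:rec} is an identity of polynomials, so its variables may be given any values. The two identities in~\eqref{eq:T} tell us which values to choose.

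\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $F_g(S)$ be stable. By Lemma~\ref{lem:binom} and the definition of $W_g(S)$,
\begin{equation}\label{eq:PF}
  k\,P_{g,n+1}(k,S)=\widehat{F_g(S)}(k).
\end{equation}
The right-hand side is a polynomial of degree at most $3g-1+n$, and it vanishes at $k=0$ by~\eqref{eq:values}. Thus $P_{g,n+1}$ is a polynomial of degree at most $3g-3+(n+1)$. It is symmetric because its values at positive integers are.

For the string equation, let $2g-2+n>0$ and set $Y=-\frac14$ in~\eqref{eq:rec}. The factor $1+4Y$ vanishes, so~\eqref{eq:values}, \eqref{eq:T} and~\eqref{eq:PF} give
\begin{equation}\label{eq:string0}
  -\half P_{g,n+1}(-\half,S)=-\sum_{j=1}^na_jP_{g,n}(a_j,S_j).
\end{equation}
This is~\eqref{eq:string}.

For the dilaton equation, write $\nabla\varphi=\varphi|_{a=0}-\varphi|_{a=-1/2}$. By~\eqref{eq:PF}, it suffices to show that
\[
  \nabla F_g(S,a)=\nu\,F_g(S)
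\]
whenever $F_g(S)$ has level $\nu\geq1$. We use induction on $\nu$, and apply $\nabla$ to the recursion~\eqref{eq:rec} for $F_g(S,a)$. By~\eqref{eq:T}, the term $T_aF_g(S)$ contributes $F_g(S)$. In each other term, $a$ occurs in exactly one factor $F$, and $\nabla$ commutes with $U$ and the $T_{a_j}$. If that factor is $F_0(\,\cdot\,,a)=2Y$, the term contributes nothing. Otherwise the factor stays stable when $a$ is deleted.

If $\nu=1$ there are no terms of this last kind, since the levels left after deleting $a$ would add up to $0$. If $\nu\geq2$, they are exactly the terms obtained from the recursion for $F_g(S)$ by appending $a$ to one factor of one term. By induction, $\nabla$ removes $a$ again and multiplies the term by the level of that factor. The levels in each term add up to $\nu-1$, so these terms contribute $(\nu-1)F_g(S)$ in all, as required.
\end{proof}

For $g\geq2$, the case $n=0$ of~\eqref{eq:string0} says that $P_{g,1}(-\half)=0$. Therefore \eqref{eq:string} and~\eqref{eq:dilaton} remain true for $n=0$ and $g\geq2$ if we define
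\begin{equation}\label{eq:P0}
  P_{g,0}=\frac{P_{g,1}(0)}{2g-2}=-\frac{B_{2g}}{2g(2g-2)}.
\end{equation}
The second equality here is Proposition~\ref{prop:one}.

%----------------------------------------------------------------
\section{Generating functions in positive genus}\label{sec:gf}
%----------------------------------------------------------------

We now enlarge the sum~\eqref{eq:HP} by allowing parts equal to $-\half$ and $0$. Theorem~\ref{thm:poly} shows that this essentially just rescales the variables. On the other hand, the weights of the two new parts can be chosen so that only finitely many $n$ contribute.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
  s=\frac{\eta-\gamma}{1-\eta},\qquad t=\frac{-\eta}{1-\eta},\qquad\text{so that}\qquad
  1+s=\frac{1-\gamma}{1-\eta},\qquad 1-t=\frac1{1-\eta}.
\]
Define a linear map $L\colon\QQ[k]\to\QQ[[p_1,p_2,\dots]]$ by
\[
  L(h)=s\,h(-\half)+t\,h(0)+\sum_{k\geq1}\frac{w_kq_k}{1-\eta}\,h(k).
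\]
Directly from the definitions,
\begin{equation}\label{eq:L}
  L(1)=L(2k+1)=0,\qquad L\big((2k+1)k^j\big)=\frac{\eta_j}{1-\eta}\quad(j\geq1).
\end{equation}
Let $L^{\otimes n}$ apply $L$ in each of $n$ variables. For $g\geq1$, we evaluate
\[
  G_g=\sum_{\substack{n\geq0\\ 2g-2+n>0}}\frac1{n!}L^{\otimes n}(P_{g,n})
\]
in two ways. All the sums below converge formally, since $s$ and $t$ have no constant term and $q_k$ is divisible by $p_k$.

\smallskip
\emph{First evaluation.} The polynomials $1$ and $(2k+1)k^j$, $j\geq0$, form a basis of $\QQ[k]$ with one element of each degree. Expand $P_{g,n}$ in products of these basis elements. Only products of degree at most $3g-3+n$ occur. By~\eqref{eq:L}, the ones that survive $L^{\otimes n}$ have the form $\prod_i(2a_i+1)a_i^{j_i}$ with all $j_i\geq1$, and for these the degree bound reads $j_1+\dots+j_n\leq3g-3$. For a partition $\alpha$, define $c_{g,\alpha}\in\QQ$ by letting $|\Aut\alpha|\,c_{g,\alpha}$ be the coefficient of $\prod_i(2a_i+1)a_i^{\alpha_i}$ in the expansion of $P_{g,\ell(\alpha)}$. By symmetry,
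\begin{equation}\label{eq:first}
  G_1=0,\qquad
  G_g=\sum_{d=0}^{3g-3}\sum_{\alpha\vdash d}\frac{c_{g,\alpha}\,\eta_\alpha}{(1-\eta)^{\ell(\alpha)}}\quad(g\geq2),
\end{equation}
where $c_{g,(0)}=P_{g,0}$.

\smallskip
\emph{Second evaluation.} Insert the definition of $L$, and sort the arguments into a list $S=(a_1,\dots,a_n)$ of positive integers, $m$ copies of $-\half$, and $l$ copies of $0$. With exponents denoting repetition in the argument of $P$, this gives
\[
  G_g=\sum_{n,m,l}\frac{s^mt^l}{n!\,m!\,l!}\sum_{a_1,\dots,a_n\geq1}
  P_{g,n+m+l}\big(S,(-\half)^m,0^l\big)\prod_{i=1}^n\frac{w_{a_i}q_{a_i}}{1-\eta},
\]
where the term $n=m=l=0$ is omitted if $g=1$.

Fix $S$ with $2g-2+n>0$, and put $d=|S|$ and $N=2g-2+n+2d$. By \eqref{eq:string} and~\eqref{eq:dilaton}, appending $-\half$ to $S$ multiplies $P$ by $2d$, and appending $0$ multiplies it by $N$. The first operation lowers $2d$ by one and leaves $N$ unchanged, while the second raises $N$ by one. Hence
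\[
  \frac{1}{m!\,l!}\,P_{g,n+m+l}\big(S,(-\half)^m,0^l\big)
  =\binom{2d}{m}\binom{N+l-1}{l}P_{g,n}(S).
\]
By the binomial theorem, summing over $m$ and $l$ multiplies $P_{g,n}(S)$ by
\[
  (1+s)^{2d}(1-t)^{-N}=(1-\gamma)^{2d}(1-\eta)^{2g-2+n}.
\]
Since $q_a(1-\gamma)^{2a}=p_a$, the total contribution of $S$ to $G_g$ is
\begin{equation}\label{eq:second}
  (1-\eta)^{2g-2}\,\frac1{n!}\,P_{g,n}(S)\prod_{i=1}^nw_{a_i}p_{a_i}.
\end{equation}
For $g\geq2$ this applies to every $S$, including the empty list, and~\eqref{eq:HP} gives
\[
  G_g=(1-\eta)^{2g-2}\big(P_{g,0}+\Mon_g\big).
\]
Together with~\eqref{eq:first} and~\eqref{eq:P0}, this proves parts (ii) and (iii).

For $g=1$, the contributions~\eqref{eq:second} of the nonempty lists add up to $\Mon_1$, and the terms with $n=0$ remain. We have $P_{1,1}(-\half)=-\frac18$ and $P_{1,1}(0)=-\frac1{12}$. The same two rules then give, for $m,l\geq1$,
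\begin{gather*}
  P_{1,m}\big((-\half)^m\big)=-\tfrac18(-1)^{m-1}(m-1)!,\qquad
  P_{1,l}(0^l)=-\tfrac1{12}(l-1)!,\\
  P_{1,m+l}\big((-\half)^m,0^l\big)=0,
\end{gather*}
the last because $N=0$ for the list $(-\half)^m$. Thus
\[
  0=G_1=\Mon_1-\tfrac18\log(1+s)+\tfrac1{12}\log(1-t).
\]
Substituting the values of $1+s$ and $1-t$ gives part (i).
\end{proof}

As an illustration, two steps of~\eqref{eq:rec} give
\begin{align*}
  F_1(a)&=\tfrac16a(2a+1)Y+(2a+5)Y^2+20Y^3,\\
  F_2(\varnothing)&=(1+4Y)(Y^2+28Y^3+105Y^4).
\end{align*}
By~\eqref{eq:PF}, $720\,P_{2,1}(k)=(2k+1)(5k^3-6k^2-5k+6)$. Hence $720\,c_{2,\alpha}$ equals $5,-6,-5,3$ for $\alpha=(3),(2),(1),(0)$, in agreement with the genus two formula in~\cite{GGN}.

%----------------------------------------------------------------
\section{The explicit formula in genus one}\label{sec:explicit}
%----------------------------------------------------------------

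The closed formula for $\mon_1(\alpha)$ also follows from Theorem~\ref{thm:poly}, without Lagrange inversion. For $S=(a_1,\dots,a_n)$ and $d=|S|$, let $\rho_m=(2d+1)(2d+2)\cdots(2d+m)$, and let $e_k$ be the $k$th elementary symmetric polynomial in $2a_1+1,\dots,2a_n+1$.

\begin{theorem}[{\cite[Theorem 1.3]{GGN}}]
For $n\geq1$,
\[
  24\,P_{1,n}(S)=\rho_n-3\rho_{n-1}-\sum_{k=2}^n(k-2)!\,\rho_{n-k}\,e_k.
\]
\end{theorem}

\begin{proof}
Call the right-hand side $Q_n(S)$. The case $n=1$ is in Proposition~\ref{prop:one}. Appending $-\half$ to $S$ leaves each $e_k$ unchanged and turns $\rho_{m+1}$ into $2d\,\rho_m$, so $Q_{n+1}(S,-\half)=2d\,Q_n(S)$. Appending $0$ leaves each $\rho_m$ unchanged and turns $e_k$ into $e_k+e_{k-1}$. Using $e_1=2d+n$ and $\rho_{m+1}=(2d+m+1)\rho_m$, we get
\begin{align*}
  Q_{n+1}(S,0)&=\rho_{n+1}-3\rho_n-\rho_{n-1}e_1
  -\sum_{k=2}^n(k-2)!\big(\rho_{n+1-k}+(k-1)\rho_{n-k}\big)e_k\\
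  &=(2d+n)\,Q_n(S).
\end{align*}
By induction and Theorem~\ref{thm:poly}, the symmetric polynomial $24P_{1,n+1}-Q_{n+1}$ vanishes whenever one of its variables is $0$ or $-\half$. It is therefore divisible by $\prod_{i=1}^{n+1}a_i(2a_i+1)$. Its degree is at most $n+1$, so it is zero.
\end{proof}

\end{document}
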